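\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title[Fluctuations of random hives]{Sharp fluctuation estimates and strict convexity of the surface tension for random hives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniformly distributed hives, that is, discrete concave functions on the triangular lattice, whose Hessian has period $n$ and prescribed mean $s$. For every $s\in(0,\infty)^3$ we prove that the hive deviates from a quadratic function by an amount of exact order $n$, and that its increments at distance $\rho$ have variance of order $\rho^2\log(n/\rho)$. We also prove that the surface tension of hives is locally uniformly convex and of class $C^{1,1}$. The main tool is a dimension free $W^{2,2}$ estimate for a Kolmogorov equation in the hive polytope. The results hold for a class of periodic systems of linear inequalities, which includes the crystals of hard disks and hard spheres in the close packing limit.
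\end{abstract}

\maketitle

\section{Introduction}

Let $u_1=(1,0)$, $u_2=(0,1)$, $u_3=(-1,-1)$ be the edge directions of the triangular lattice $\Z^2$. A function $h:\Z^2\to\R$ is a \emph{hive} if it satisfies the rhombus inequalities
\begin{equation}\label{rhombus}
\Delta_jh(x):=h(x)+h(x+u_j)-h(x-u_k)-h(x-u_l)\ge0,\qquad\{j,k,l\}=\{1,2,3\}.
\end{equation}
Given $s\in(0,\infty)^3$, let $q_s$ be the quadratic form with $\Delta_jq_s\equiv s_j$. Our subject is the random hive $q_s+\phi$, where $\phi$ is uniformly distributed in the polytope
\begin{equation}\label{polytope}
P_n(s)=\Big\{\phi:(\Z/n\Z)^2\to\R:\ \sum_x\phi(x)=0,\quad s_j+\Delta_j\phi(x)>0\ \text{ for all }x,j\Big\}.
\end{equation}
Its \emph{surface tension} is $\sigma(s)=-\lim_{n\to\infty}n^{-2}\log\operatorname{vol}P_n(s)$.

By the work of Knutson and Tao \cite{KT}, the boundary values of hives in a triangle encode the possible spectra of Hermitian matrices $A$, $B$, $A+B$. Narayanan and Sheffield \cite{NS} showed that $\sigma$ governs the large deviations of random hives and of the spectrum of $A+B$, when $A$ and $B$ are independent and unitarily invariant.

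Two basic questions are the size of $\phi$ and the strict convexity of $\sigma$. The polytope contains functions of size $n^2$. Narayanan \cite{Na} proved that $\sigma$ exists and is convex, and that $\|\phi\|_\infty\le n^{7/4+\eps}$ with high probability under a condition on $s$, satisfied for instance if $s_1=s_2\le s_3$. Bounds on the values of $\sigma$ are in \cite{GN}. For hives in a triangle with GUE boundary data, Narayanan, Sheffield and Tao \cite{NST} obtained a variance $o(n^4)$, and a limit shape was found in \cite{Na2}. To our knowledge, both questions have remained open.

We answer them for every $s\in(0,\infty)^3$. With constants that are independent of $n$ and locally uniform in $s$, we shall show in Theorem \ref{thives} that
$$(i)\quad\Var(\phi(x)-\phi(0))\asymp|x|^2\log\frac n{|x|},\qquad(ii)\quad\E\|\phi\|_\infty\asymp n,\qquad(iii)\quad cI\le D^2\sigma(s)\le CI.$$
Thus the increments of a hive have the same size as those of the Gaussian field with covariance the inverse of the bilaplacian. In particular, the vertices of the associated honeycomb, whose coordinates are first differences of the hive, have variance of order $\log n$.

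The starting point is the method of Da Prato and Lunardi \cite{DPL}. For the Kolmogorov operator $L$ of a measure $e^{-U}dx$ with $U$ convex, possibly infinite, they approximate $U$, differentiate the equation and bound
$$\int\big(\Tr[(D^2u)^2]+\langle D^2U\,Du,Du\rangle\big)e^{-U}dx\qquad\text{in terms of}\qquad\int(Lu)^2e^{-U}dx,$$
independently of the dimension. The Brascamp--Lieb inequality \cite{BL} uses only the second term on the left, and says nothing for a uniform measure. We use the first term. The field $V=Du$ is tangent to the facets, so that $\Delta_jV(x)$ vanishes where the corresponding rhombus is flat. If that facet can be reached by changing boundedly many values of $\phi$, a Poincar\'e inequality in bounded dimension estimates $\Delta_jV(x)$ by $D^2u$. The hard constraints then act as a quadratic potential, outside a sparse set of rhombi.

Extracting coercivity from this term by local Poincar\'e inequalities is an idea of Helffer \cite{He}, for weakly coupled spins. For random surfaces with first order interaction, degenerate potentials are treated in \cite{MP,Da,Se}, and a scaling limit for real Lipschitz functions on the triangular lattice is announced in \cite{OA}. The usual tools for those models (maximum principle, FKG inequality, reflection positivity) are not available for \eqref{rhombus}. We do borrow from Magazinov and Peled \cite{MP} the observation that, for log-concave laws, a convexity estimate on an event of fixed probability suffices. The recent proof of the KLS conjecture \cite{BKL} bounds the Poincar\'e constant by the covariance, which is the unknown here. The logarithmic Brunn--Minkowski inequality for centred bodies, the subject of the preprint \cite{LSX}, would give another proof of the lower bound in (iii) when combined with our estimate \eqref{pressure}. We use neither of these two results.

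Section 3 contains the elliptic estimates, and Section 4 shows that most facets can be reached locally. The main theorems are proved in Section 5 for a general class of constraints. They are applied to hives in Section 6 and to hard spheres in Section 7. For hives with prescribed values on the boundary of a triangle we obtain only a partial uniqueness result, Corollary \ref{cvar}.

\section{Notations and preliminaries}

Here we describe the general setting, and we recall some facts on log-concave measures and sparse random sets.

\subsection{Periodic systems of inequalities}

Let $d\ge2$, $\T_n=(\Z/n\Z)^d$ and $N=n^d$. For sites, $|x-y|$ is the sup distance and $B(x,R)$ is the closed ball. Let $\Delta_1,\dots,\Delta_J$ be linear translation invariant operators from maps $w:\Z^d\to\R^m$ to real functions, such that $\Delta_jw(x)$ depends only on the values of $w$ in $B(x,1)$. They act on maps on $\T_n$ by periodic extension.

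A pair $e=(x,j)$ is a \emph{constraint at} $x$, and $\Delta_ew:=\Delta_jw(x)$. For an array $g=(g_e)$, $|g(x)|$ is the Euclidean norm of its $J$ entries at $x$, and $\|g\|$ is its $\ell^2$ norm. Vectors $z\in\R^J$ are regarded as constant arrays. We fix $\chi\in C_c^\infty((-1,1)^d)$ with $0\le\chi\le1=\chi(0)$, and set $\chi_r(x)=\chi(x/r)$.

\begin{Hypothesis}\label{Hyp}
\begin{itemize}
\item[(a)] There are an integer $\ell\ge1$ and a linear space $\mathcal A$ of affine maps, containing the constants and annihilated by $\Delta$, such that if $\Delta w=0$ in $B(0,\ell)$ then $w$ agrees in $B(0,1)$ with an element of $\mathcal A$.
\item[(b)] For each $z\in\R^J$ there is $q:\Z^d\to\R^m$ with $\Delta q\equiv z$.
\item[(c)] For each $j$ there is $w_j:\Z^d\to\R^m$ such that $\Delta w_j$ is bounded, equals $-1$ at $(0,j)$ and is nonnegative at all other constraints. Moreover $\sup|\Delta(\chi_rw_j)-\chi_r\Delta w_j|\le C/r$ for $r\ge1$.
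\end{itemize}
\end{Hypothesis}

Let $X_n$ be the space of maps $\T_n\to\R^m$ modulo constants, identified with the maps of zero mean and endowed with the $\ell^2$ norm. For $s\in(0,\infty)^J$ we define the \emph{slacks} $\eta_{(x,j)}=s_j+\Delta_j\phi(x)$, and
$$P_n(s)=\{\phi\in X_n:\ \eta_e>0\ \text{for all }e\},\qquad\sigma_n(s)=-N^{-1}\log\operatorname{vol}P_n(s).$$
By (a), $\Delta$ is injective in $X_n$ and $\sum_x\Delta_j\phi(x)=0$. Hence $P_n(s)$ is bounded. Its uniform probability $\P$ is translation invariant, so that $\E\phi(x)=0$ and $\E\eta_{(x,j)}=s_j$. Since $P_n(s)$ increases with $s$ and $P_n(ts)=tP_n(s)$,
\begin{equation}\label{lip}
|\sigma_n(s)-\sigma_n(s')|\le m\max_j|\log(s_j/s_j')|.
\end{equation}
From now on $s$ varies in a compact subset of $(0,\infty)^J$. The positive constants $c,C$, and those implicit in $\asymp$, depend only on this set and on $\Delta$.

\subsection{Log-concave measures}

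Linear images of log-concave measures are log-concave. We shall also use the following known facts.
\begin{itemize}
\item[(L1)] If $Y$ is a nonzero seminorm of a log-concave vector, then $\P(Y>t\,\E Y)\le Ce^{-ct}$ and $\P(Y\le t\,\E Y)\le Ct$. A real variable with log-concave density $v$ has variance at most $\|v\|_\infty^{-2}$. See \cite{BGVV}.
\item[(L2)] A log-concave density $v$ in $\R^k$ satisfies $\log\|v\|_\infty\le k+\int v\log v$. See \cite{BM}.
\item[(L3)] A log-concave probability $\nu$ satisfies $\Var_\nu g\le C\Tr(\operatorname{Cov}\nu)\int|Dg|^2d\nu$. See \cite{KLS}.
\end{itemize}
The next lemma is essentially taken from \cite{MP}.

\begin{Lemma}\label{lquant}
Let $Y$ have a smooth log-concave density $e^{-\psi}$ in $\R$, and let $\P(\psi''(Y)\ge\kappa)\ge1/2$ for some $\kappa>0$. Then $\Var Y\le64/\kappa$.
\end{Lemma}
\begin{proof}
Let $\mu=\sup e^{-\psi}$, and choose $t_\pm$ with $\P(Y<t_-)=\P(Y>t_+)=1/8$. By convexity $\psi'(t_+)\le8\mu$ and $\psi'(t_-)\ge-8\mu$. So the set $\{\psi''\ge\kappa\}\cap[t_-,t_+]$ has length at most $16\mu/\kappa$. Its probability is at least $1/4$, whence $\mu^2\ge\kappa/64$, and (L1) applies.
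\end{proof}

\subsection{Sparse sets}\label{ssparse}

We use a decomposition of G\'acs \cite{Ga}, in the form of Bravyi and Haah \cite{BH}. Let $\varrho\ge1$ be an integer, let $\Gamma\subset\T_n$ have mutual distances at least $\varrho$, and let $E\subset\Gamma$. Set
$$Q=15(\ell+3),\qquad L_k=\varrho\,Q^k,\qquad R_k=(\ell+3)L_k.$$
A \emph{chunk} of level $0$ is a point of $\Gamma$. A chunk of level $k$ is a disjoint union of two chunks of level $k-1$, of total diameter at most $L_k/2$. Let $E_k$ be the union of the chunks of level $k$ contained in $E$. We denote by $E_k^+$ its closed $\varrho$-neighbourhood and by $\mathcal N_k$ its closed $2R_k$-neighbourhood, and we set $E^+=E_0^+$, $\mathcal N=\bigcup_k\mathcal N_k$. Let $k(n)$ be the least $k$ with $R_k>n/20$. We say that $E$ is \emph{tame} if $E_{k(n)}=\emptyset$.

Choose a maximal set $Z_k\subset E_k\setminus E_{k+1}$ with mutual distances greater than $L_k$. Each $u\in Z_k$ has a \emph{box} $B(u,2R_k)$. It contains two disjoint sets, the \emph{core} $B(u,2L_k)$ and the \emph{shell} $\{y:R_k-\ell\le|y-u|\le R_k+\ell+1\}$.

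\begin{Lemma}\label{lchunk}
The boxes of level $k$ are disjoint. Each site of $E_k^+$ lies in a core or outside all boxes of level $k$. Each site of $E_k^+\setminus E_{k+1}^+$ lies in a core of level $k$.
\end{Lemma}
\begin{proof}
Let $u\in Z_k$ and $v\in E_k$. If $L_k<|u-v|\le5R_k=L_{k+1}/3$, chunks of level $k$ through $u$ and $v$ are disjoint, and their union has diameter at most $L_k+L_{k+1}/3\le L_{k+1}/2$. This contradicts $u\notin E_{k+1}$. Hence $|u-v|\le L_k$ or $|u-v|>5R_k$. The claims follow from this and from the maximality of $Z_k$.
\end{proof}

The largest number $\beta_k$ of chunks of level $k$ through a point satisfies $\beta_k\le(3Q^k)^d\beta_{k-1}^2$. So $\beta_k\le C_1^{2^k}$, with $C_1$ independent of $\varrho$. We call a random set $E\subset\Gamma$ \emph{sparse} if
$$\P(A\subset E)\le p_0^{\#A}\qquad\text{for every }A\subset\Gamma.$$
In that case $\P(u\in E_k)\le(C_1p_0)^{2^k}$. A ball of radius $20R_k$ contains at most $CQ^{kd}$ points of $\Gamma$. Therefore we can fix $p_0\le1/(2C_1)$, independent of $\varrho$ and $n$, such that every sparse set satisfies
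\begin{equation}\label{sparse}
\P(y\in\mathcal N_k)\le100^{-2^k},\qquad\P(E\text{ is not tame})\le100^{-2^{k(n)}}.
\end{equation}

\section{Elliptic problems in polytopes}

In this section $X$ is a Euclidean space and $K=\{\xi\in X:\eta_e(\xi)>0\text{ for all }e\}$ is a nonempty bounded polytope, defined by finitely many affine functions $\eta_e$ with gradients $b_e$. We fix a nonzero linear function $F=\langle f,\cdot\rangle$, a convex polynomial $H\ge0$ of degree at most two, and the probability $\nu$ proportional to $\one_Ke^{-H}d\xi$. A field $V\in W^{1,2}(K;X)$ is \emph{tangent} if its normal trace vanishes on every facet. We write $\|DV\|$ for the Hilbert--Schmidt norm.

\subsection{The $W^{2,2}$ estimate}

The following estimate is proved by the scheme of \cite{DPL}. For $H=0$ it is the classical regularity result for the Neumann problem in a convex set \cite{Gr}.

\begin{Proposition}\label{pW22}
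There is a tangent field $V$ such that
$$\int F(V)\,d\nu=\Var_\nu F,\qquad\int\big(\|DV\|^2+\langle D^2H\,V,V\rangle\big)d\nu\le\Var_\nu F.$$
\end{Proposition}
\begin{proof}
Let $\vartheta$ be smooth and convex, zero in $[0,\infty)$ and positive elsewhere. Set $U_i=H+i\sum_e\vartheta(\eta_e)$, let $\nu_i$ be the probability in $X$ proportional to $e^{-U_i}$, and let $L_iu=\Tr D^2u-\langle DU_i,Du\rangle$. Then $\nu_i\to\nu$ in total variation, with convergence of the moments. In $K$ we have $\nu_i=c_i\nu$, with $c_i\to1$.

The range $L_i(C_c^\infty)$ is dense in the functions of $L^2(\nu_i)$ with zero mean \cite{CFM}. Choose $u_i\in C_c^\infty$ with $\|L_iu_i+F-\int Fd\nu_i\|_{L^2(\nu_i)}\le1/i$. Differentiating $L_iu_i$, taking the scalar product with $Du_i$ and integrating, we get
$$\int\big(\|D^2u_i\|^2+\langle D^2U_i\,Du_i,Du_i\rangle\big)d\nu_i=\int(L_iu_i)^2d\nu_i\longrightarrow\Var_\nu F.$$
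By (L3), $\int|Du_i|^2d\nu_i=-\int u_iL_iu_i\,d\nu_i$ is bounded too. So a subsequence of $(Du_i)$ converges weakly in $W^{1,2}(K;X)$ to a field $V$. It satisfies the required inequality, because $D^2U_i\ge D^2H$.

Let $G$ be smooth and Lipschitz. Since $\nu_i(X\setminus K)\to0$, we may pass to the limit in $\int\langle Du_i,DG\rangle d\nu_i=-\int G\,L_iu_i\,d\nu_i$, and we find $\int\langle V,DG\rangle d\nu=\operatorname{Cov}_\nu(F,G)$. The right-hand side has no boundary term, so $V$ is tangent by the divergence theorem. The choice $G=F$ ends the proof.
\end{proof}

\subsection{An estimate in the opposite direction}

Set $a_e=b_e/\eta_e$ and $M=\sum_ea_e\otimes a_e$. This is the Hessian of the logarithmic barrier of $K$. We define
\begin{equation}\label{cap}
\mathcal C(\xi)=\frac1{\langle f,M^{-1}f\rangle}=\min\Big\{\sum_e\frac{\langle b_e,w\rangle^2}{\eta_e(\xi)^2}:\ F(w)=1\Big\}.
\end{equation}
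The next proof combines the Cram\'er--Rao argument with the property of this barrier called strong self-concordance in \cite{LLV}.

\begin{Proposition}\label{plower}
We have $\Var_\nu F\ge\int\langle f,(4M+D^2H)^{-1}f\rangle\,d\nu$.
\end{Proposition}
\begin{proof}
For a smooth field $Y$ in $K$ set $\delta Y=-\operatorname{div}Y+\langle DH,Y\rangle$. If $\delta Y$ and all $\langle a_e,Y\rangle$ are bounded, then $\int\delta Y\,d\nu=0$. Indeed, take a smooth $\zeta$ vanishing near $0$ and equal to $1$ in $[1,\infty)$. The derivative of the cutoff $\prod_e\zeta(\eta_e/t)$ along $Y$ stays bounded and tends to $0$ pointwise as $t\to0$.

Let $A=4M+D^2H$, $V=A^{-1}f$, $\gamma_e=\langle a_e,V\rangle$ and $\Pi_{ee'}=4\langle a_e,A^{-1}a_{e'}\rangle$. Then $0\le\Pi\le I$, and the $\gamma_e$ are bounded since $4\sum\gamma_e^2\le\langle f,A^{-1}f\rangle$. Differentiating $AV=f$ gives $DV=8A^{-1}\sum_e\gamma_e\,a_e\otimes a_e$. Therefore
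$$\operatorname{div}V=2\sum_e\gamma_e\Pi_{ee},\qquad\langle a_e,DV\,V\rangle=2\sum_{e'}\Pi_{ee'}\gamma_{e'}^2,\qquad\Tr[(DV)^2]=4\sum_{e,e'}\gamma_e\gamma_{e'}\Pi_{ee'}^2\le4\sum_e\gamma_e^2,$$
and these functions are bounded. So we may integrate the identity
$$\delta(V\delta V+DV\,V)=(\delta V)^2-\Tr[(DV)^2]-\langle D^2H\,V,V\rangle,$$
which yields $\int(\delta V)^2d\nu\le\int\langle AV,V\rangle d\nu=\int F(V)d\nu$. Taking $Y=(F-\int Fd\nu)V$ we also get $\int F(V)d\nu=\operatorname{Cov}_\nu(F,\delta V)$. The Cauchy--Schwarz inequality gives the statement.
\end{proof}

\subsection{Convexity of marginals}

For $\alpha>0$ and $\tau\in\R$, let $\nu_\tau$ be the measure corresponding to $H=(F-\tau)^2/(2\alpha)$, and set $\psi(\tau)=-\log\int_Ke^{-H}d\xi$.

\begin{Corollary}\label{cmarg}
For each $\tau$ there is a tangent field $V$ such that
\begin{equation}\label{marg}
\int\Big(\|DV\|^2+\frac{(F(V)-1)^2}\alpha\Big)d\nu_\tau\le\psi''(\tau)\le\int\min\{4\mathcal C,1/\alpha\}\,d\nu_\tau.
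\end{equation}
\end{Corollary}
\begin{proof}
We have $\psi''=\alpha^{-1}-\alpha^{-2}\Var_{\nu_\tau}F$. Divide the field of Proposition \ref{pW22} by $\alpha$ and expand the square to get the first inequality. Proposition \ref{plower} gives $\Var_{\nu_\tau}F\ge\int(4\mathcal C+1/\alpha)^{-1}d\nu_\tau$, that is, $\psi''\le\int4\mathcal C(1+4\alpha\mathcal C)^{-1}d\nu_\tau$.
\end{proof}

\section{Local perturbations}

We return to $P_n(s)$. In Section 4.1 we learn how to modify an array near a sparse set. In Section 4.2 this is used to reach a given facet by a perturbation with bounded support.

\subsection{Modifying an array near a sparse set}

\begin{Lemma}\label{lbox}
Let $R\ge\ell+3$ be an integer, and let $g=\Delta w$ in $B(u,2R)\subset\Z^d$. There is $v$ supported in $B(u,R)$ such that $g+\Delta v$ vanishes in $B(u,R-1)$, equals $g$ outside $B(u,R+1)$, and satisfies
$$|g+\Delta v|\le C_0R^2\max\{|g(y)|:\ R-\ell\le|y-u|\le R+\ell+1\}\quad\text{in }B(u,R+1).$$
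Here $C_0\ge1$ depends only on $\Delta$.
\end{Lemma}
\begin{proof}
Call $\mu$ the maximum, and let $S=\{y:R\le|y-u|\le R+1\}$. By Hypothesis \ref{Hyp}(a) and finite dimensionality, for each $y\in S$ there is $A_y\in\mathcal A$ with $|w-A_y|\le C\mu$ in $B(y,1)$. If $y,y'\in S$ are nearest neighbours, $A_y-A_{y'}$ is bounded by $C\mu$ at the vertices of a unit cube, hence by $CR\mu$ in $B(u,2R)$. Since $d\ge2$, any two points of $S$ are joined in $S$ by a path of length at most $CR$. So there is a single $A\in\mathcal A$ with $|w-A|\le CR^2\mu$ within distance $1$ of $S$. Take $v=(A-w)\one_{B(u,R)}$.
\end{proof}

With the notation of Section \ref{ssparse}, set $\Lambda_k=\prod_{i\le k}C_0R_i^2$ and
$$\mathcal Mg(y)=|g(y)|+\sum_{k<k(n)}\Lambda_k\one_{\mathcal N_k}(y)\max_{B(y,5R_k)}|g|.$$

\begin{Lemma}\label{lmod}
Let $E$ be tame, and let $g=z+\Delta w$ with $z\in\R^J$, $w\in X_n$. There are maps $v',v''$ vanishing outside $\mathcal N$ such that
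\begin{itemize}
\item[(i)] $|g+\Delta v'|\le\mathcal M(g\one_{\T_n\setminus E^+})$;
\item[(ii)] $|g+\Delta v''|\le\mathcal Mg$, and $g+\Delta v''=0$ in $E^+$.
\end{itemize}
\end{Lemma}
\begin{proof}
By \emph{step $k$} we mean the application of Lemma \ref{lbox}, with $R=R_k$, in every box of level $k<k(n)$. This is allowed by Hypothesis \ref{Hyp}(b). We perform the steps in increasing order for (i), and in decreasing order for (ii).

Consider the value at a site $y$ after step $k$. If $|y-u|\le R_k+1$ for some $u\in Z_k$, it is at most $C_0R_k^2$ times the previous value at a site $y'$ of the shell, with $|y-y'|\le4R_k$. We then say that $y$ jumps to $y'$. Otherwise the value is unchanged. Undoing all the steps, we pass from $y$ to a site $y_*$ by jumps of distinct levels. If there is a jump and $k$ is the highest level, then $|y-y_*|\le5R_k$, and the final value at $y$ is at most $\Lambda_k|g(y_*)|$. Moreover $y\in\mathcal N_k$, because $R_k+1+\sum_{i<k}4R_i\le2R_k$.

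For (i) it remains to check that $y_*\notin E^+$. By Lemma \ref{lchunk}, undoing step $k$ takes a site outside $E_{k+1}^+$ to a site outside $E_k^+$, whether or not it jumps. Since $E_{k(n)}=\emptyset$, the claim follows. For (ii), the same lemma shows by induction that the array vanishes in $E_k^+$ after step $k$.
\end{proof}

For any arrays $\theta,g$ we have
\begin{equation}\label{Theta}
\sum_y|\theta(y)|\,\mathcal Mg(y)\le\Theta\|g\|,\qquad\Theta:=\|\theta\|+\sum_k\Lambda_k(11R_k)^{d/2}\|\theta\one_{\mathcal N_k}\|.
\end{equation}
Since $\log\Lambda_k=O(k^2)$, \eqref{sparse} shows that if $E$ is sparse and $\theta,g$ are deterministic, then
\begin{equation}\label{moments}
\E\Theta\le C_\varrho\|\theta\|,\qquad\E\|\mathcal Mg\|^2\le C_\varrho\|g\|^2.
\end{equation}

\subsection{Reaching a facet}

Let $\pi_e=\lim_{t\downarrow0}t^{-1}\P(\eta_e\le t)$. The limit exists because $\eta_e$ has a log-concave density.

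\begin{Lemma}\label{lprod}
If $e_1,\dots,e_k$ are constraints at sites with mutual distances at least $3$, then for $t>0$
$$\P(\eta_{e_i}\le t\text{ for all }i)\le(Ct)^k,\qquad\P(\eta_{e_i}>t\text{ for all }i)\le\exp\Big(-t\sum_i\pi_{e_i}\Big).$$
\end{Lemma}
\begin{proof}
Choose a coordinate of $\phi$ on which $\eta_{e_i}$ depends, and condition on the line through $\phi$ in that direction. The other $k-1$ slacks are constant on the line. The conditional law of $\eta_{e_i}$ is uniform in an interval of length at least $c\min\eta_e$, the minimum being over the constraints within distance $2$ of $e_i$. By (L1), the logarithm of this length has expectation at least $-C$. Conditioning decreases differential entropy, so by the chain rule $(\eta_{e_1},\dots,\eta_{e_k})$ has entropy at least $-Ck$. By (L2) its density is at most $C^k$, and the first estimate follows.

The logarithm of the second probability is concave in $t\ge0$ and vanishes at $0$. By inclusion--exclusion and the first estimate, its right derivative at $0$ is $-\sum_i\pi_{e_i}$.
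\end{proof}

We call $x$ \emph{tight} if some slack at $x$ is at most $\eps$. Any set $A$ of sites contains at least $5^{-d}\#A$ sites with mutual distances at least $3$. So we can fix $\eps>0$ such that the set of tight sites is sparse, with $\varrho=1$ and $\Gamma=\T_n$.

\begin{Definition}
Let $r$ be a large integer, and let $k_r$ be the least integer with $2^{k_r}\ge\log^2r$. A site $x$ is \emph{$r$-good} for $\phi$ if all slacks in $B(x,3r)$ belong to $[e^{-r},\log^2r]$, and $B(x,3r)$ contains no chunk of level $k_r$ made of tight sites.
\end{Definition}

\begin{Proposition}\label{preach}
There is $r_0$ such that the following holds for $r\ge r_0$ and $n\ge100r$. Let $x$ be $r$-good for $\phi\in P_n(s)$, let $e$ be a constraint at $x$, and let
$$K'=P_n(s)\cap\{\phi+w:\ w\text{ is supported in }B(x,2r)\}.$$
Then $K'$ has diameter at most $C_r$, and it contains a half ball of radius $c_r$ with flat side in $\{\eta_e=0\}$. Moreover, if $G\in W^{1,2}(K')$ has zero trace on $\{\eta_e=0\}$, then
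\begin{equation}\label{local}
\int_{K'}G^2\le C_r\int_{K'}|DG|^2.
\end{equation}
\end{Proposition}
\begin{proof}
The sum of the slacks in $B(x,2r+1)$ is constant in $K'$, and $\Delta$ is injective on the maps supported in $B(x,2r)$. This bounds the diameter.

We may assume $e=(0,j)$ and work in $\Z^d$. Let $\gamma=\Delta w_j$, and let $E$ be the set of tight sites in $B(0,3r)$, so that $E_{k_r}=\emptyset$. Start from $w=\chi_rw_j$. For $k=k_r-1,\dots,0$ and each $u\in Z_k$, add to $w$ the map $v$ given by Lemma \ref{lbox} for the array $\Delta w-\chi_r(u)\gamma$, with $R=R_k$. If this array vanishes in the box, take $v=0$.

By Lemma \ref{lchunk}, after step $k$ the array $\Delta w$ is, at each site of $E_k$, a nonnegative multiple of $\gamma$. Let $\delta_k$ be the value of $\sup|\Delta w-\chi_r\gamma|$ at that time. Hypothesis \ref{Hyp}(c) and Lemma \ref{lbox} give
$$\delta_{k_r}\le C/r,\qquad\delta_k\le CR_k^2\,(\delta_{k+1}+R_k/r).$$
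Since $k_r=O(\log\log r)$, for large $r$ we get $\delta_0\le r^{-1/2}$. The final map $w$ is supported within distance $\sum_{k<k_r}4R_k\le r$ of $B(0,r)$.

In particular $\Delta_ew\le-1/2$. Set $t=\eta_e(\phi)/|\Delta_ew|\le2\log^2r$ and $\phi_*=\phi+tw$, so that $\eta_e(\phi_*)=0$. Let $e'\ne e$ be a constraint in $B(0,3r)$. If its site is tight, then $\Delta_{e'}w\ge0$ and $\eta_{e'}(\phi_*)\ge e^{-r}$. Otherwise $\eta_{e'}(\phi_*)\ge\eps-tr^{-1/2}\ge\eps/2$. The remaining slacks are constant in $K'$. So $K'$ contains a half ball centred at $\phi_*$, as required.

The Poincar\'e inequality in the half ball, for functions vanishing on its flat side, bounds the mean of $G$ over the half ball by $C_r\|DG\|_{L^2(K')}$. Together with (L3) in $K'$, this gives \eqref{local}.
\end{proof}

Let $\Gamma$ be a maximal subset of $\T_n$ with mutual distances at least $r$. We call $y\in\Gamma$ \emph{bad} if some site of $B(y,r)$ is not $r$-good.

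\begin{Proposition}\label{pbad}
There is $r\ge r_0$ such that, for all $n\ge100r$, the set of bad points is sparse, with $\varrho=r$.
\end{Proposition}
\begin{proof}
By (L1) and the choice of $\eps$, a given site fails to be $r$-good with probability at most $Cr^de^{-c\log^2r}$. Fix $r_1\ge r_0$ for which this is at most $1/2$. The half ball of Proposition \ref{preach} then gives $\P(\eta_e\le t)\ge ct$ for small $t$. Hence
\begin{equation}\label{pressure}
\pi_e\ge c>0\qquad\text{for all }e\text{ and }n\ge100r_1.
\end{equation}

Now let $r\ge r_1$. If $y$ is bad, $B(y,4r)$ contains one of three kinds of defect: a slack less than $e^{-r}$, a slack greater than $\log^2r$, or a chunk of level $k_r$ of tight sites. Consider $i$ given points with mutual distances at least $9r$. Summing over the positions of the defects, we see that they all have a defect of a given kind with probability at most $\omega(r)^i$, where $\omega(r)=Cr^de^{-c\log^2r}$. For the first two kinds this follows from Lemma \ref{lprod} and \eqref{pressure}, and for the third from $C_1p_0\le1/2$.

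Each nonempty $A\subset\Gamma$ contains $k\ge c\,\#A$ points with mutual distances at least $9r$, where $c$ does not depend on $r$. If they are all bad, at least a third of them share a kind of defect. The probability of this is at most $3\cdot2^k\omega(r)^{k/3}$, which is less than $p_0^{\#A}$ for large $r$.
\end{proof}

We fix such an $r$, and say \emph{good} for $r$-good. If $E$ is the set of bad points, all sites outside $E^+$ are good.

\section{The main estimates}

\subsection{Variance of the increments}

For a linear function $F$ in $X_n$ set
$$\mathcal R_n(F)=\max\{F(w)^2:\ \|\Delta w\|\le1\}.$$
This is the variance of $F$ under the Gaussian measure proportional to $\exp(-\|\Delta\phi\|^2/2)$.

\begin{Theorem}\label{tvar}
Assume Hypothesis \ref{Hyp}. Let $x\ne y$ be sites of $\T_n$, let $a\in\R^m$ be a unit vector, and let $F(\phi)=\langle\phi(x)-\phi(y),a\rangle$. Then
$$c\,\mathcal R_n(F)\le\Var F\le C\,\mathcal R_n(F).$$
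\end{Theorem}
\begin{proof}
For each $n$ both sides are positive and continuous in $(a,s)$, so we may assume $n\ge100r$. Write $\mathcal R=\mathcal R_n(F)$. Since $\Delta$ is bounded in $\ell^2$, $\mathcal R\ge c$.

\emph{Upper bound.} Choose an array $\theta$ with $F(w)=\langle\theta,\Delta w\rangle$ and $\|\theta\|^2=\mathcal R$. Let $Y$ be the sum of $F(\phi)$ and an independent standard Gaussian variable. We use Corollary \ref{cmarg} with $K=P_n(s)$ and $\alpha=1$. The density of $Y$ is proportional to $e^{-\psi}$, and $\nu_\tau$ is the law of $\phi$ given $Y=\tau$.

Let $E$ be the set of bad points. Let $\Omega$ be the event that
$$|F-Y|\le10,\qquad E\text{ is tame},\qquad x,y\notin\mathcal N,\qquad\Theta^2\le C_2\mathcal R.$$
By Proposition \ref{pbad}, \eqref{sparse} and \eqref{moments}, $\Omega$ has probability at least $3/4$ if $C_2$ is large. Hence, with probability at least $1/2$, $Y$ takes a value $\tau$ whose section $\Omega_\tau$ satisfies $\nu_\tau(\Omega_\tau)\ge1/2$. Fix such a $\tau$, let $V$ be the field in \eqref{marg}, and set $g=\Delta V$.

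Let $e$ be a constraint, and slice $K$ into sets $K'$ as in Proposition \ref{preach}. Suppose that a slice contains a point of $\Omega_\tau$ for which the site of $e$ is good. Then the density of $\nu_\tau$ varies in the slice by a bounded factor, and $\{\eta_e=0\}$ contains a facet of $K$. Since $V$ is tangent, $g_e$ has zero trace on this facet. So \eqref{local} applies to $g_e$ in almost every such slice. Integrating, and summing over $e$, we obtain
\begin{equation}\label{coercive}
\int_{\Omega_\tau}\|g\one_{\T_n\setminus E^+}\|^2d\nu_\tau\le C\sum_e\int|Dg_e|^2d\nu_\tau\le C\int\|DV\|^2d\nu_\tau.
\end{equation}
The last inequality is the boundedness of $\Delta$, applied to each partial derivative of $V$.

At each point of $\Omega_\tau$ we apply Lemma \ref{lmod}(i) to $g$. Since $v'$ vanishes at $x$ and $y$, \eqref{Theta} gives
$$|F(V)|=|\langle\theta,g+\Delta v'\rangle|\le(C_2\mathcal R)^{1/2}\|g\one_{\T_n\setminus E^+}\|.$$
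Therefore, by \eqref{coercive} and \eqref{marg},
$$\frac12\le\int_{\Omega_\tau}\big(2F(V)^2+2(F(V)-1)^2\big)d\nu_\tau\le C\mathcal R\,\psi''(\tau).$$
Lemma \ref{lquant} yields $\Var F\le\Var Y\le C\mathcal R$.

\emph{Lower bound.} Choose $w$ with $F(w)=1$ and $\|\Delta w\|^2=1/\mathcal R$. Now let $E$ be the set of tight sites. By \eqref{sparse} and \eqref{moments}, with probability at least $1/2$ it is tame, $x,y\notin\mathcal N$, and $\|\mathcal M\Delta w\|^2\le C/\mathcal R$. On this event, the map $w+v''$ of Lemma \ref{lmod}(ii) is a competitor in \eqref{cap}, and it gives $\mathcal C\le C\eps^{-2}/\mathcal R$. Proposition \ref{plower} with $H=0$ yields $\Var F\ge\E[1/(4\mathcal C)]\ge c\mathcal R$.
\end{proof}

\subsection{The surface tension}

By \eqref{lip}, the functions $\sigma_n-\sigma_n(1,\dots,1)$ are relatively compact for locally uniform convergence in $(0,\infty)^J$.

\begin{Theorem}\label{tsigma}
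Assume Hypothesis \ref{Hyp}, and let $\sigma$ be a limit point of these functions as $n\to\infty$. Then $\sigma\in C^{1,1}_{\rm loc}((0,\infty)^J)$, and in each compact set $cI\le D^2\sigma\le CI$ almost everywhere.
\end{Theorem}
\begin{proof}
Let $z\in\R^J$ be a unit vector. Fix $a>0$ so small that the points $s+tz$, $|t|\le a$, stay in a slightly larger compact subset of $(0,\infty)^J$, and use the constants of Section 4 for that set. We apply Corollary \ref{cmarg} in the space $\R\times X_n$, with squared norm $Nt^2+\|\phi\|^2$, to
$$K=\{(t,\phi):\ |t|<a,\ \phi\in P_n(s+tz)\},\qquad F(t,\phi)=t,\qquad\alpha=\beta/N,\quad0<\beta\le1.$$
Under $\nu_\tau$, given $t$, the map $\phi$ is uniform in $P_n(s+tz)$. By \eqref{lip}, along the subsequence and up to additive constants, $\psi/N$ converges to the Moreau--Yosida approximation
$$\sigma^\beta(\tau)=\min_{|t|\le a}\Big\{\sigma(s+tz)+\frac{(t-\tau)^2}{2\beta}\Big\}.$$

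Let $V=(T,W)$ be the field in \eqref{marg}, and set $g=Tz+\Delta W$. The map $V\mapsto g$ is bounded uniformly in $n$, by the choice of the norm. Let $E$ be the set of bad points, let $\theta=z/N$, and let $\Omega_\tau$ be the event that $E$ is tame and $\Theta^2\le C_2/N$. Since $\|\theta\|^2=1/N$, we have $\nu_\tau(\Omega_\tau)\ge1/2$. Slicing with $t$ fixed, we get \eqref{coercive} as before. Moreover $\langle\theta,g+\Delta v'\rangle=T$, because constant arrays are orthogonal to the range of $\Delta$. So Lemma \ref{lmod}(i) and \eqref{Theta} give
$$\frac12\le\int_{\Omega_\tau}\big(2T^2+2(T-1)^2\big)d\nu_\tau\le\Big(\frac CN+2\alpha\Big)\psi''(\tau),$$
that is, $\psi''\ge cN$.

For the opposite bound let $E$ be the set of tight sites. If it is tame, we apply Lemma \ref{lmod}(ii) to $g=z$ and use $(1,v'')$ in \eqref{cap}. Including the two constraints on $t$, we get
$$\mathcal C\le2(a-|t|)^{-2}+\eps^{-2}\|\mathcal Mz\|^2.$$
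By \eqref{marg} and \eqref{moments},
$$\psi''(\tau)\le CN+\frac N\beta\big(\nu_\tau(E\text{ is not tame})+\nu_\tau(|t|>a/2)\big).$$
For small fixed $\beta$ both probabilities vanish as $n\to\infty$, uniformly in $|\tau|\le a/4$, by \eqref{sparse} and \eqref{lip}.

Thus $c\le(\sigma^\beta)''\le C$ in $(-a/4,a/4)$ in the sense of distributions, with constants independent of $\beta$. Letting $\beta\to0$ we obtain the same bounds for $t\mapsto\sigma(s+tz)$. Since $s$ and $z$ are arbitrary, $\sigma-\frac c2|s|^2$ and $\frac C2|s|^2-\sigma$ are locally convex, and the statement follows.
\end{proof}

\section{Random hives}

Here $d=2$, $m=1$, $J=3$, and $\Delta_j$ is given by \eqref{rhombus}. Note that $\Delta_j=\nabla_k\nabla_l$, where $\nabla_kw(x)=w(x)-w(x-u_k)$.

\subsection{Checking Hypothesis \ref{Hyp}}

The number $\Delta_jw(x)$ vanishes if and only if the piecewise affine interpolation of $w$ has no crease along the edge $[x,x+u_j]$. So (a) holds with $\ell=1$ and $\mathcal A$ the space of all affine functions. Quadratic forms give (b).

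For (c), consider the concave Lipschitz function
$$w(x_1,x_2)=\min\{0,\ 1-x_1,\ 1-x_2,\ 1-x_1-x_2\}.$$
Its creases are the segment from $(1,0)$ to $(0,1)$ and four horizontal or vertical half lines issuing from its ends. Hence $w$ is affine along every lattice edge, except the edge from $(0,0)$ to $(1,1)$, where $\Delta_3w(1,1)=-1$. For any other edge, $w(x)+w(x+u_j)$ is twice the value of $w$ at the centre of the rhombus, and $\Delta_jw(x)\ge0$ by concavity.

A translate of $w$ is the required $w_3$. We obtain $w_1$ and $w_2$ by the lattice automorphism that permutes the $u_j$ cyclically. The last condition in (c) follows from the discrete Leibniz rule for $\nabla_k\nabla_l$. Indeed, $w_j$ is Lipschitz and is $O(r)$ near the support of $\chi_r$, while the first and second differences of $\chi_r$ are $O(r^{-1})$ and $O(r^{-2})$.

\subsection{Fluctuations and surface tension}

\begin{Theorem}\label{thives}
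Let $s\in(0,\infty)^3$, and let $\phi$ be uniformly distributed in \eqref{polytope}. For all $n\ge2$, $x\in\T_n\setminus\{0\}$ and $t\ge1$,
$$\Var(\phi(x)-\phi(0))\asymp|x|^2\log\frac n{|x|},\qquad\E\|\phi\|_\infty\asymp n,$$
$$\P(\|\phi\|_\infty>tn)\le Ce^{-ct},\qquad\P(\|\phi\|_\infty<n/t)\le C/t.$$
The constants are locally uniform in $s$. The surface tension $\sigma$ is locally uniformly convex and belongs to $C^{1,1}_{\rm loc}((0,\infty)^3)$.
\end{Theorem}
\begin{proof}
The symbol of $\Delta^*\Delta$ is $\sum_{k<l}|1-e^{ip\cdot u_k}|^2|1-e^{ip\cdot u_l}|^2$, which is comparable to $|p|^4$ in $(-\pi,\pi]^2$. So for $F=\phi(x)-\phi(0)$, summing over the nonzero frequencies of the torus,
$$\mathcal R_n(F)\asymp\frac1{n^2}\sum_{p\ne0}\frac{|1-e^{ip\cdot x}|^2}{|p|^4}\asymp|x|^2\log\frac n{|x|}.$$
Theorem \ref{tvar} gives the first estimate.

Choose nets in $\T_n$ of mesh $n2^{-i}$, $i\ge0$, with at most $C4^i$ points. Join each point to a nearest point of the previous net. The corresponding increments are centred and log-concave, so by (L1) the largest one at level $i$ has expectation at most $Cn2^{-i}(i+1)^{3/2}$. Summing over $i$, and recalling that $\phi$ has zero mean, we get $\E\|\phi\|_\infty\le Cn$. One increment with $|x|\asymp n$ gives the reverse inequality. The tail estimates follow from (L1).

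Finally, $\sigma_n$ converges pointwise to $\sigma$ by \cite{Na}, and Theorem \ref{tsigma} applies.
\end{proof}

We add a consequence for the variational problem of \cite{NS}. Let $\mathsf T$ be a closed triangle with sides parallel to the $u_j$. A \emph{continuum hive} is a continuous function $h$ in $\mathsf T$ whose three derivatives $\partial_{u_k}\partial_{u_l}h$, $k\ne l$, are nonnegative measures in the interior. Let $S(h)$ be the vector of the densities of their absolutely continuous parts, and set $\sigma=+\infty$ outside $(0,\infty)^3$.

\begin{Corollary}\label{cvar}
Let $h$ and $h_*$ minimize $\int_{\mathsf T}\sigma(S(\cdot))\,dx$ among the continuum hives with given boundary values, and let the minimum be finite. Then $S(h)=S(h_*)$ almost everywhere. If the Hessian of $h_*$ has no singular part, then $h=h_*$.
\end{Corollary}
\begin{proof}
The first claim follows from strict convexity, by comparison with $(h+h_*)/2$. Under the additional assumption, $w=h-h_*$ is then a continuum hive vanishing on the boundary. It is concave in the direction $u_1=-u_2-u_3$, so $w\ge0$. For $p\in\mathsf T$, take the parallelogram with one vertex at a corner $p_0$ of $\mathsf T$, the opposite vertex at $p$, and the other two vertices $p_1,p_2$ on the sides through $p_0$. The rhombus inequality gives $w(p)+w(p_0)\le w(p_1)+w(p_2)$. Hence $w(p)\le0$.
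\end{proof}

We have not been able to exclude singular parts. Uniqueness for arbitrary boundary values is therefore not proved here.

\section{Hard sphere crystals at close packing}

Let $d=m\in\{2,3\}$. We identify $\Z^d$ with the lattice generated by unit vectors $a_1,\dots,a_d$ at mutual angles $\pi/3$, which is the triangular or the face centred cubic lattice. Now $u_1,\dots,u_J$, with $J=d(d+1)/2$, are the unit vectors $a_i$ and $a_i-a_k$, $i<k$. Place spheres of diameter $1-\delta$ at the points $x+\delta\phi(x)$, $x\in\T_n$. To first order in $\delta$, neighbouring spheres do not overlap if
$$1+\Delta_j\phi(x)>0,\qquad\Delta_j\phi(x):=\langle\phi(x+u_j)-\phi(x),u_j\rangle.$$
So $P_n(1,\dots,1)$ is the limiting polytope of Salsburg and Wood \cite{SW}, and other values of $s$ correspond to strained crystals. In this model the limit $\delta\to0$ is taken before $n\to\infty$.

Let us check Hypothesis \ref{Hyp}. For (a), $\mathcal A$ is the space of infinitesimal rigid motions. The lattice cells are triangles if $d=2$, and regular tetrahedra and octahedra if $d=3$. Each cell is infinitesimally rigid, and two elements of $\mathcal A$ that agree on a common facet of two cells coincide. Condition (b) holds with linear maps $q$, since the matrices $u_j\otimes u_j$ are a basis of the symmetric matrices.

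For (c), let $\omega(x)$ be the unit vector in the direction of $x+u_j/2$. We have $\langle\omega(y)-\omega(x),y-x\rangle\ge0$, with equality only if $\omega(x)=\omega(y)$. Among the bonds at the origin, equality holds only for $[0,u_j]$. Hence $w_j=u_j\one_{\{0\}}+\lambda\omega$ has the required signs for large $\lambda$. It is bounded, which gives the remaining conditions.

\begin{Theorem}
For $s\in(0,\infty)^J$ and $x\in\T_n\setminus\{0\}$, uniformly in $n$,
$$\E|\phi(x)-\phi(0)|^2\asymp\begin{cases}\log(1+|x|),&d=2,\\1,&d=3.\end{cases}$$
Every limit free energy $\sigma$ is locally uniformly convex and of class $C^{1,1}_{\rm loc}$.
\end{Theorem}
\begin{proof}
The symbol of $\Delta^*\Delta$ is the quadratic form $v\mapsto\sum_j|1-e^{ip\cdot u_j}|^2\langle v,u_j\rangle^2$. It is positive definite at nonzero frequencies by (a). Near $p=0$ it is comparable to the squared norm of $p\otimes v+v\otimes p$, hence to $|p|^2|v|^2$. So $\mathcal R_n(F)$ is comparable to the effective resistance between $0$ and $x$ in $\T_n$, which has the stated order. Theorems \ref{tvar} and \ref{tsigma} conclude the proof.
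\end{proof}

Thus, in the close packing limit, the three dimensional crystal has positional order and the two dimensional one does not, although both resist shear.

\end{document}
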